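\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lm}{\lambda_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{The largest eigenvalue of the sinc Euclidean random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the limiting distribution of the largest eigenvalue of the $N\times N$ matrix
$\sin|x_i-x_j|/|x_i-x_j|$, where the $x_i$ are i.i.d.\ points in a three-dimensional cloud of size $R$
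and $N/R^2$ is fixed. This eigenvalue is the fastest collective decay rate of an atomic cloud of fixed
optical depth. Its limit is the maximum of a constant, given by a self-consistent equation, and of the
outliers created by a Poisson number of close triples of points. The result extends to every dimension
and to every closed hypersurface of non-vanishing curvature in place of the sphere. The upper bounds
previously available in this regime diverge with $R$.
\end{abstract}

\section{Model}
Let $d\ge2$, and let $\Sigma\subset\R^d$ be a smooth closed hypersurface with non-vanishing Gaussian
curvature and unit normal $\mathbf n(\xi)$. Let $\sigma$ be a probability measure on $\Sigma$ with a
smooth density $\kappa\ge0$ with respect to the surface measure. Let $\rho$ be a probability density on
$\R^d$ which is either a Schwartz function or the uniform density on a bounded open convex set.
We fix $b>0$, put
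$$\nu=bR^{d-1},\qquad N=\lfloor\nu\rfloor,$$
and draw independent points $x_1,\dots,x_N$ with density $R^{-d}\rho(x/R)$. We study, as $R\to\infty$,
the largest eigenvalue $\lm$ of the matrix
\begin{equation}\label{model}
S=\Big(\int_\Sigma e^{\mathrm i(x_i-x_j)\cdot\xi}\,d\sigma(\xi)\Big)_{i,j=1}^N .
\end{equation}

This is a Euclidean random matrix in the sense of \cite{MPZ}. If $d=3$ and $\sigma$ is uniform on the
unit sphere, then $S_{ij}=\sin|x_i-x_j|/|x_i-x_j|$. The eigenvalues of this \emph{sinc matrix} are the
rates at which $N$ atoms placed at the $x_i$ emit a shared photon, and $b$ is proportional to the
optical depth of the cloud. Dipoles parallel to a unit vector $e$ correspond to
$\kappa(\xi)\propto1-(e\cdot\xi)^2$.

\subsection{Results}
The limit is expressed through integrals over lines. Set $Y=\{\rho>0\}$ and
$$\X f(y,\xi)=(2\pi)^{d-1}\,b\,\kappa(\xi)\int_{y+\R\mathbf n(\xi)}f,\qquad \tau=\sup\X\rho .$$
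For the sinc matrix, $\tau=b/2$ if $\rho$ is the standard Gaussian density, and $\tau=3b/2$ if $\rho$ is
uniform on the unit ball.

\begin{definition}
A number $z$ and a Borel function $m\ge0$ on $Y$ form an \emph{admissible pair} if $\sup m<1$,
$\sup\X[\rho/(1-m)]<z$, and
\begin{equation}\label{dyson}
\int_\Sigma\frac{d\sigma(\xi)}{z-\X[\rho/(1-m)](y,\xi)}\le m(y),\qquad y\in Y.
\end{equation}
We denote by $\lambda_+$ the infimum of $z$ over all admissible pairs.
\end{definition}

For $z>\lambda_+$, iterate the left side of (\ref{dyson}) starting from $m=0$. The iterates increase to
the smallest admissible function $m_z$, for which (\ref{dyson}) is an equality. Let $g_z(y,\xi)$ be the
corresponding integrand. For points $u_1,\dots,u_k\in\R^d$ put
$$K_z(y;u_1,\dots,u_k)=\Big(\int_\Sigma g_z(y,\xi)\,e^{\mathrm i(u_i-u_j)\cdot\xi}\,d\sigma(\xi)\Big)_{i,j=1}^k .$$
Finally, let
$$\lambda_*=\inf\Big\{z>\lambda_+:\ (d-1)\sup_Ym_z<1\Big\},$$
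and for $z>\lambda_*$ let
$$\Lambda(z)=\frac{b^d}{d!}\int_Y\rho(y)^d\;
\mathrm{Leb}\big\{(u_2,\dots,u_d):\ \|K_z(y;0,u_2,\dots,u_d)\|>1\big\}\,dy .$$

\begin{theo}\label{main}
The function $\Lambda$ is finite and continuous on $(\lambda_*,\infty)$. As $R\to\infty$, $\lm$ converges
in distribution to a random variable $\zeta\ge\lambda_*$ such that
$$\P(\zeta\le z)=e^{-\Lambda(z)},\qquad z>\lambda_* .$$
\end{theo}

\begin{coro}\label{cor}
\textup{(a)} $\max(\tau,d-1)\le\zeta\le\tau+2\sqrt\tau+d$.

\textup{(b)} $\zeta$ is a constant if and only if $d\,\sup_Ym_z\le1$ for all $z>\lambda_+$.

\textup{(c)} $\zeta$ is not a constant if $\tau<(\sqrt d-1)^2$. If $\sigma$ is uniform on the unit sphere
and $\rho$ is radial and non-increasing, the condition $\tau<(d-1)^2$ is enough.
\end{coro}

\begin{remark}
For the sinc matrix of a Gaussian cloud, the fastest decay rate is therefore not self-averaging for any
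$b<8$. We do not decide here whether the criterion in (b) is met for large $b$.
\end{remark}

The second theorem makes no assumption on the ratio $N/R^{d-1}$.

\begin{theo}\label{all}
Let $N$ and $R$ tend to infinity in an arbitrary way, and let $\tau_R$ be the value of $\tau$ for
$b=N/R^{d-1}$. Then
$$\E\lm\le(1+o(1))\big(\tau_R+2\sqrt{\tau_R}+d\big).$$
If $\tau_R\to\infty$, however slowly, then $\lm/\tau_R\to1$ in probability.
\end{theo}

Both theorems rest on the next proposition, which says that only small groups of close points can
push an eigenvalue above $\lambda_+$. Put $\eta=1/(2d^2)$ and $r=R^\eta$. Join two indices $i,j$ if
$|x_i-x_j|\le r$, and call a set $I$ of indices \emph{linked} if it is connected in this graph.
Write $y_I=x_{\min I}/R$ and $K_z(I)=K_z(y_I;(x_i)_{i\in I})$.

\begin{prop}\label{upper}
Let $\rho$ be a Schwartz function and let $z'>z>\lambda_+$. Then
$$\P\big(\lm>z',\ \text{and }\|K_z(I)\|\le1\text{ for all linked }I\text{ with }|I|\le d\big)=O(R^{-1/2}).$$
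\end{prop}

The sinc matrix with $N$ of order $R^2$ was studied numerically by Akkermans, Gero and Kaiser
\cite{AGK}. Skipetrov and Goetschy \cite{SG} approximated its eigenvalue density by a
Marchenko--Pastur law and observed that the approximation fails for large $b$. Their free probability
calculation amounts to replacing $m(y)$ in (\ref{dyson}) by its average. Viggiano et al.\ \cite{V1,V2}
investigated Gaussian clouds at fixed $b$. The largest eigenvalue is understood in dense clouds, where
$S$ can be replaced by an integral operator. This continuum approximation is used by Svidzinsky, Chang
and Scully \cite{SCS} and by Rusconi et al.\ \cite{Rus}, and it was proved for fixed $R$ and
$N\to\infty$ by Angelone, Cunden, Facchi and Viggiano \cite{ACFV}. For large $R$ it predicts
$\lm\approx\tau$. The general inequalities for sums of independent rank-one matrices \cite{Rud,Tr}
confirm the prediction when $\tau\gg\log N$, but at fixed $b$ they give no better than
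$O(\log N/\log\log N)$. Theorem \ref{main} is the counterpart for $S$ of the theorem of Yin, Bai and
Krishnaiah \cite{YBK} on sample covariance matrices, in which the limit is always a constant.

The same quantity occurs in Fourier analysis. Put
$\mathcal E\varphi(x)=\int e^{\mathrm ix\cdot\xi}\varphi\,d\sigma$. Then $\lm$ is the best constant $C$ in
$$\sum_{i=1}^N|\mathcal E\varphi(x_i)|^2\le C\|\varphi\|^2_{L^2(\sigma)} .$$
By averaging over translations, the points can be replaced by unit balls at the cost of a constant
factor. In connection with the Mizohata--Takeuchi conjecture, Mulherkar \cite{Mul} proved such an
inequality with $C=O(R^\varepsilon)$ for about $R^{d-1}$ randomly selected unit balls, with no curvature
assumption. For curved $\Sigma$ and independent centres, Theorem \ref{all} removes the loss.

\subsection{Sketch of the proof}
Let $v_x(\xi)=e^{-\mathrm ix\cdot\xi}$, a unit vector of $L^2(\sigma)$, and let $v_i=v_{x_i}$. Scalar
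products are linear in the second variable. Since $S$ is the Gram matrix of the $v_i$, we have
$\lm=\|A\|$, where
$$A_n=\sum_{i\le n}v_iv_i^*,\qquad A=A_N .$$
We bound $\Tr A^p$ for $p\approx\log^2R$. The entries of $S$ are dependent and their products cancel
only through oscillation, so we do not expand this trace over paths. We start instead from a
deterministic operator $P$, insert the points one at a time, and remove $P/\nu$ at each step.

It turns out that the increase of the trace at one insertion is controlled by the first
$(\log\log R)^2$ moments of the spectral measure of the new vector. These are computed in Section 2,
where we can afford to lose factors $R^{o(1)}$. In Section 3 we choose $P$ from (\ref{dyson}), so that
the removal of $P/\nu$ pays for the insertion of an isolated point. Points which land near earlier ones
cost more, but they are rare. Section 4 contains the lower bound and the limit law. The expected
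number of sets of $k$ points of bounded diameter is of order $R^{d-k}$. Hence sets of $d-1$ points
occur everywhere and fix $\lambda_*$, while sets of $d$ points form a Poisson process.
Theorem \ref{all} is proved in Section 5.

Following a potential under rank-one updates is the barrier method of Batson, Spielman and Srivastava
\cite{BSS}, applied to random vectors in \cite{SV,CT}. Potentials in which the terms not yet chosen are
replaced by a limiting model appear in \cite{WLZ}. The condition $\|K_z\|>1$ is the usual criterion for
an outlier under a perturbation of finite rank \cite{BGN}.

Until Subsection 4.3, $\rho$ is a Schwartz function. Constants $C$ do not depend on $R$, and $R$ is
large. We write $[n]=\{1,\dots,n\}$, and call a probability \emph{negligible} if it is $O(R^{-k})$ for
every $k$.

\section{From random points to an equation on lines}

\subsection{The deterministic series}
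For a real Schwartz function $f$ put
$$T_f=\frac bR\int f(x/R)\,v_xv_x^*\,dx,\qquad
\|f\|_*=\sup_k\,(1+|k|)^{d+2}\big(|\hat f(k)|+|\nabla\hat f(k)|\big).$$
Thus $\E[h(x_1/R)\,v_1v_1^*]=T_{\rho h}/\nu$. The following facts are standard in semiclassical
analysis. We prove them in the Appendix.

\begin{lemma}\label{T}
Let $g\in C^1(\Sigma)$ and $x=Ry$. Then

\textup{(a)} $\|T_f\|\le C\|f\|_*$, and $\|T_f\|\to\sup|\X f|$ as $R\to\infty$;

\textup{(b)} $\|T_f(gv_x)-\X f(y,\cdot)\,gv_x\|\le C\|f\|_*\|g\|_{C^1}(1+|y|)/R$;

\textup{(c)} $|\int g\,e^{\mathrm ix\cdot\xi}d\sigma|\le C\|g\|_{C^1}|x|^{-1/2}$.
\end{lemma}

Fix a smooth function $\psi\ge0$ on $\R^d$, bounded together with all its derivatives, and put
$P=T_{\rho\psi}$. For $s,t\in[0,1]$ define formal power series in $w$ by
\begin{equation}\label{series}
g(w)=\frac{w}{1-w\,\X\big[s\rho\psi+t\rho/(1-m(w))\big]},\qquad m(w)=\int g(w)\,d\sigma .
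\end{equation}
We write $g(w)=\sum_{\ell\ge0}g^{(\ell)}(y,\xi)w^{\ell+1}$, $m(w)=\sum_{\ell\ge0}m^{(\ell)}(y)w^{\ell+1}$
and $1/(1-m(w))=\sum_{\ell\ge0}c^{(\ell)}(y)w^\ell$. All coefficients are non-negative, $g^{(0)}=1$, and
\begin{equation}\label{rec}
g^{(\ell)}=s\,g^{(\ell-1)}\X[\rho\psi]+t\sum_{j<\ell}g^{(j)}\X[\rho c^{(\ell-1-j)}].
\end{equation}

Let $\|h\|_{(d+2)}$ be the supremum of the $y$-derivatives of $h$ of order at most $d+2$. Since $\rho$ is
a Schwartz function,
$$\|\X[\rho h]\|_{(d+2)}+\|\rho h\|_*+\sup_y\frac{\|\X[\rho h](y,\cdot)\|_{C^1}}{1+|y|}\le C\|h\|_{(d+2)} .$$
Both (\ref{rec}) and $c^{(\ell)}=\sum_{j<\ell}m^{(j)}c^{(\ell-1-j)}$ are recursions of Catalan type, so
the norms grow at most exponentially:
\begin{equation}\label{reg}
\|g^{(\ell)}\|_{(d+2)}+\|c^{(\ell)}\|_{(d+2)}\le C^{\ell+1},\qquad
\|g^{(\ell)}(y,\cdot)\|_{C^1}\le C^{\ell+1}(1+|y|).
\end{equation}
The same bounds hold for complex $|t|\le2$. Hence the coefficients are Lipschitz in $t\in[0,1]$ with
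constant $C^{\ell+1}$.

The iterates of (\ref{series}) started from $m=0$ increase coefficientwise to the solution. Evaluating
them at $w=1/z$ gives a comparison principle. Suppose that $\bar m:Y\to[0,1)$, that
$H=\X[s\rho\psi+t\rho/(1-\bar m)]<z$, and that $\int(z-H)^{-1}d\sigma\le\bar m$ on $Y$. Then
\begin{equation}\label{comp}
g(1/z)\le(z-H)^{-1}.
\end{equation}
For $(s,t)=(0,1)$ and $z>\lambda_+$, the same argument shows that
$g_z=\sum_\ell g^{(\ell)}z^{-\ell-1}$. Since $g_{z'}$ is bounded for $\lambda_+<z'<z$, this series
converges uniformly in $(y,\xi)$ and locally uniformly in $z$. In particular $g_z$ and $m_z$ are
uniformly continuous in $y$, and $\sup_Ym_z$ is continuous in $z$.

We need two more remarks on admissible pairs. If $(z,m)$ is admissible and $\theta\ge1$, then
$(\theta z,m/\theta)$ is admissible, even after $b$ is replaced by $\theta b$. Therefore
\begin{equation}\label{scale}
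g_{\theta z}\le g_z/\theta,\quad\text{also when the left side is computed with $\theta b$.}
\end{equation}
Next, for $k\ge1$,
\begin{equation}\label{const}
z=\tau+2\sqrt\tau+k\quad\text{and}\quad m\equiv1/(k+\sqrt\tau)\quad\text{form an admissible pair,}
\end{equation}
because $\X[\rho/(1-m)]\le\tau+\sqrt\tau$.

\subsection{Moments of low order}
Let $B\ge0$ be an operator and $v$ a unit vector. Put $a_j=\ip v{B^jv}$ and
$a(w)=\sum_ja_jw^{j+1}$, and define $\gamma_j$ by $1/(1-a(w))=\sum_j\gamma_jw^j$. The resolvent formula
for a perturbation of rank one gives
\begin{equation}\label{rankone}
(B+vv^*)^kv=\sum_{j\le k}\gamma_{k-j}B^jv,\qquad\gamma_{j+1}=\ip v{(B+vv^*)^jv}.
\end{equation}
We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable. The next lemma is a weak form of
Rudelson's inequality \cite{Rud}.

\begin{lemma}\label{crude}
$(\E\|A\|^q)^{1/q}\le Cq$ for all $q\ge\log R$.
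\end{lemma}

\begin{proof}
Since $a_ia_j\le a_{i+j}$, we have $\ip v{(B+vv^*)^kv}\le\ip v{(B+1)^kv}$. Apply this to
$\E\Tr A^p=N\,\E\ip{v_1}{A^{p-1}v_1}$ with $B=A-v_1v_1^*$. With $C_0=\max(1,\|T_\rho\|)$ we get
$$\E\Tr A^p\le N+C_0\sum_{j=1}^{p-1}\binom{p-1}j\E\Tr A^j .$$
By induction, $\E\Tr A^p\le N(C_0p)^p$.
\end{proof}

Put $L=\lceil(\log\log R)^2\rceil$. Call $x\in\R^d$ \emph{regular} if $|x|\le R^{1+\eta/4}$. The
probability that $x_1$ is not regular is negligible. For $0\le n\le N$ and $s\in[0,1]$ let $M=A_n+sP$.
Let $M_x$ be obtained from $M$ by deleting the terms $v_iv_i^*$ with $|x_i-x|\le r$.

\begin{prop}\label{moments}
Let $g^{(\ell)}$ be computed with the parameters $s$ and $t=n/\nu$. Uniformly in $n$, $s$, $\ell\le L$,
regular $x$ and unit vectors $u$, the probability of
$$\big|\ip u{M_x^\ell v_x-g^{(\ell)}(x/R,\cdot)\,v_x}\big|>R^{-\eta/8}$$
is negligible.
\end{prop}

\begin{proof}
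Let $e_\ell(q)$ be the supremum over $n,s,x,u$ of the $L^q$ norm of the scalar product above. Then
$e_0=0$. Put $\delta=R^{-\eta/4}$. We shall prove that, for $\ell\ge1$ and $q\ge\log R$,
\begin{equation}\label{ind}
e_\ell(q)\le(Cq\ell)^{C\ell}\,\varepsilon,\qquad\text{where }\varepsilon=\delta+\max_{j<\ell}e_j(2q).
\end{equation}
When (\ref{ind}) is iterated from $q=\log R$, only exponents $q\le2^L\log R$ occur. Hence
$e_\ell(\log R)\le e^{O(L^3)}\delta=R^{-\eta/4+o(1)}$, and Markov's inequality gives the proposition.

In the rest of the proof, $\lesssim$ hides a factor $(Cq\ell)^{C\ell}$. Let $x_1',\dots,x_N'$ be an
independent copy of the sample, with operator $A'$, and put $W=2+\|P\|+\|A\|+\|A'\|$. By Lemma
\ref{crude}, $\|W^{k\ell}\|_{2q}\lesssim1$ for every fixed $k$. Let $F=\ip u{M_x^\ell v_x}$.

\emph{Step 1: concentration.} Let $F_i$ and $M_{x,i}$ be obtained from $F$ and $M_x$ by replacing $x_i$
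with $x_i'$. The moment inequality of Boucheron, Bousquet, Lugosi and Massart \cite{BBLM} holds for any
function of independent variables and any $q\ge2$. It gives
$$\|F-\E F\|_q\le C\sqrt q\,\Big\|\Big(\sum_i|F_i-F|^2\Big)^{1/2}\Big\|_q .$$
Put $\tilde v_i=v_i\mathbf 1_{|x_i-x|>r}$, and define $\tilde v_i'$ from $x_i'$ in the same way. Then
$$F_i-F=\sum_{j<\ell}\ip{M_x^{\ell-1-j}u}
{(\tilde v_i'\tilde v_i'^{\,*}-\tilde v_i\tilde v_i^*)M_{x,i}^jv_x}.$$
For every vector $\varphi$ we have
$\sum_i(|\ip\varphi{\tilde v_i}|^2+|\ip\varphi{\tilde v_i'}|^2)\le W\|\varphi\|^2$. We use this for
$\varphi=M_x^{\ell-1-j}u$, and we expand $M_{x,i}^j\tilde v_i'$ by (\ref{rankone}). This yields
$$\Big(\sum_i|F_i-F|^2\Big)^{1/2}\le2\ell^2W^{2\ell}Z,$$
where $Z$ is the maximum, over $i\le n$ and $j<\ell$, of the variables
$$|\ip{\tilde v_i}{M_{x,i}^jv_x}|\qquad\text{and}\qquad
|\ip{\tilde v_i'}{(M_x-\tilde v_i\tilde v_i^*)^jv_x}| .$$
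In each of them the vector on the left is independent of the operator, and it vanishes unless its point
is at distance more than $r$ from $x$. By Lemma \ref{T}(c) and (\ref{reg}), its scalar product with
$g^{(j)}v_x$ is at most $C^{j+1}R^{\eta/4}r^{-1/2}=C^{j+1}\delta$. So each variable has $L^{2q}$ norm
$\lesssim\varepsilon$. As $(2N\ell)^{1/2q}\le C$, the same is true of $Z$. By H\"older's inequality,
$\|F-\E F\|_q\lesssim\varepsilon$.

\emph{Step 2: the mean.} We have $\P(M_x\ne M)\le Cr^d/R\le CR^{-3/4}\le\delta^8$. Hence
$|\E F-\E\ip u{M^\ell v_x}|\lesssim\delta$, and
\begin{equation}\label{L4}
\|\ip u{M^jv_x-g^{(j)}v_x}\|_4\lesssim\varepsilon\qquad(j<\ell)
\end{equation}
for all $n$, all unit $u$ and all regular $x$. Put $B=M-v_nv_n^*$. By symmetry and (\ref{rankone}),
\begin{equation}\label{mean}
\E\ip u{M^\ell v_x}=s\,\E\ip{Pu}{M^{\ell-1}v_x}
+n\sum_{j<\ell}\E\big[\gamma_{\ell-1-j}\ip u{v_n}\ip{v_n}{B^jv_x}\big],
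\end{equation}
where the $\gamma_k$ are computed from $a_j=\ip{v_n}{B^jv_n}$. (For $n=0$ the sum is absent.)

The coefficient $c^{(k)}$ is the same polynomial in the $m^{(j)}$ as $\gamma_k$ is in the $a_j$.
Condition on a regular $x_n$ and apply (\ref{L4}) to $B$ at the point $x_n$, with $u=v_n$. The change of
$t$ by $1/\nu$ costs $\lesssim\delta$. We find that $D_k=\gamma_k-c^{(k)}(x_n/R)$ has conditional $L^2$
norm $\lesssim\varepsilon$ for $k<\ell$. For other $x_n$ this norm is $\lesssim1$. Consequently,
replacing $\gamma_k$ by $c^{(k)}(x_n/R)$ changes a term of (\ref{mean}) by at most
$$\Big(n\,\E|D_k|^2|\ip u{v_n}|^2\Big)^{1/2}\Big(n\,\E|\ip{v_n}{B^jv_x}|^2\Big)^{1/2}\lesssim\varepsilon .$$
Here we used $n\,\E v_nv_n^*\le T_\rho\le C$ in both factors. After the replacement we can integrate
over $x_n$, and the sum in (\ref{mean}) becomes
$$t\sum_{j<\ell}\E\ip{T_{\rho c^{(\ell-1-j)}}u}{B^jv_x}.$$
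The vectors $Pu$ and $T_{\rho c^{(k)}}u$ are deterministic, so (\ref{L4}) applies again. Up to an error
$\lesssim\varepsilon$, the right side of (\ref{mean}) equals
$$s\ip u{T_{\rho\psi}(g^{(\ell-1)}v_x)}+t\sum_{j<\ell}\ip u{T_{\rho c^{(\ell-1-j)}}(g^{(j)}v_x)} .$$
By Lemma \ref{T}(b) and (\ref{rec}), this is $\ip u{g^{(\ell)}v_x}$ up to an error $\lesssim\delta$.
This proves (\ref{ind}).
\end{proof}

\subsection{The structure of the linked sets}
Put $s_k=1-k/\nu$. Let $\Omega_n$ be the event on which the following hold.
\begin{enumerate}
\item The points $x_1,\dots,x_n$ are regular and $\|A_n\|\le\log^2R$.
\item No linked subset of $[n]$ has more than $d$ elements.
\item Let $k\le n$, let $I$ be a connected component of $[k]$, and put
$B=s_kP+\sum_{i\in[k]\setminus I}v_iv_i^*$. Then for all $i,j\in I$ and $\ell\le L$,
\begin{equation}\label{cluster}
\Big|\ip{v_i}{B^\ell v_j}-\int g^{(\ell)}(y_I,\xi)\,e^{\mathrm i(x_i-x_j)\cdot\xi}d\sigma\Big|\le2R^{-\eta/8},
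\end{equation}
where $g^{(\ell)}$ is computed with $(s,t)=(s_k,k/\nu)$.
\end{enumerate}
These events decrease with $n$, and $\Omega_n$ depends only on $x_1,\dots,x_n$.

\begin{lemma}\label{omega}
$\P(\Omega_N)=1-O(R^{-1/2})$.
\end{lemma}

\begin{proof}
The first condition fails with negligible probability. The expected number of linked sets with $d+1$
elements is at most $CN^{d+1}(r/R)^{d^2}\le CR^{-1/2}$. For the third condition, fix $k$ and
$I\subset[k]$ with $|I|\le d$, and condition on regular points $(x_i)_{i\in I}$. If $I$ is a component
of $[k]$, then $B=B_{x_j}$. Apply Proposition \ref{moments} to the other $k-|I|$ points, with $x=x_j$
and $u=v_i$. By (\ref{reg}), replacing $x_j/R$ by $y_I$ and $(k-|I|)/\nu$ by $k/\nu$ costs at most
$C^Lr/R$. There are only polynomially many choices of $k,I,i,j,\ell$.
\end{proof}

\section{Inserting the points: the upper bound}
In this section we prove Proposition \ref{upper}.

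\subsection{One insertion}
The following lemma bounds the increase of a high trace by a quantity which is linear in $vv^*$.

\begin{lemma}\label{step}
Let $M\ge0$ be of trace class, let $v$ be a unit vector, and let $\mu$ be the spectral measure of $M$
at $v$. For $1\le z_2<z_3$ put
$$\alpha=\int_{[0,z_2]}\frac{d\mu(\lambda)}{z_3-\lambda},\qquad h=\mu((z_2,\infty)).$$
If $p\ge1$ is an integer and $\alpha+ph<1$, then
$$\Tr(M+vv^*)^p-\Tr M^p\le\frac{p\,\big(\ip v{M^{p-1}v}+2z_3^p\big)}{1-\alpha-ph}.$$
\end{lemma}

\begin{proof}
Let $a(w)=\sum_j\ip v{M^jv}w^{j+1}$. We have $\det(1-w(M+vv^*))=(1-a(w))\det(1-wM)$. So the left side
is $p$ times the coefficient of $w^p$ in $-\log(1-a(w))$. Split $a=a'+a''$ according to the
restrictions of $\mu$ to $[0,z_2]$ and to $(z_2,\infty)$. Then $a'(1/z_3)=\alpha$ and
$$-\log(1-a)=-\log(1-a')+\sum_{k\ge1}\frac1k\Big(\frac{a''}{1-a'}\Big)^k .$$
All these series have non-negative coefficients. The first one contributes at most
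$-z_3^p\log(1-\alpha)\le z_3^p/(1-\alpha)$.

Put $\beta_j=\int_{\lambda>z_2}\max(\lambda,z_3)^jd\mu$. Since
$\lambda^{j-i}\le z_3^{-i}\max(\lambda,z_3)^j$ for $0\le i\le j$, the coefficient of $w^{j+1}$ in
$a''/(1-a')$ is at most $\beta_j/(1-\alpha)$. There are at most $p^{k-1}$ sequences with
$j_1+\dots+j_k=p-k$. For each of them, H\"older's inequality gives
$$\beta_{j_1}\cdots\beta_{j_k}\le h^{k-1}\beta_{p-k}\le h^{k-1}\beta_{p-1}.$$
Summing over $k$ we get at most $\beta_{p-1}/(1-\alpha-ph)$. Finally,
$\beta_{p-1}\le\ip v{M^{p-1}v}+z_3^p$.
\end{proof}

\subsection{The choice of $P$}
Fix $z>\lambda_+$. By (\ref{dyson}), $1/z\le m_z<1$, so $z>1$. Choose $\theta>1$ with $\theta^4z<z'$,
and put
$$z_k=\theta^kz,\qquad p=\lceil\log^2R\rceil .$$
Since $m_z$ is uniformly continuous and $\sup_Ym_z<1$, mollification gives a function $\psi$ as in
Section 2 with
\begin{equation}\label{psi}
\sqrt\theta\le(1-m_z)\,\psi\le\theta\quad\text{on }Y.
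\end{equation}
If $s+t\le1$, then $s\rho\psi+t\rho/(1-m_z)\le\theta\rho/(1-m_z)$. We may therefore apply (\ref{comp}) at
$z_1$ with $\bar m=m_z$. Together with Lemma \ref{T}(a), this gives
\begin{equation}\label{dom}
|g(w)|\le g_z/\theta\quad\text{for }|w|\le1/z_1,\qquad\qquad\|P\|\le z_1 .
\end{equation}

Let $\mathcal G_n$ be the part of $\Omega_n$ on which $\|K_z(I)\|\le1$ for every linked $I\subset[n]$.
Let $\chi_n$ be the indicator of the event that $x_n$ lies within distance $r$ of one of
$x_1,\dots,x_{n-1}$.

\begin{lemma}\label{cost}
Let $M=A_{n-1}+s_nP$. On $\mathcal G_n$,
$$\Tr(M+v_nv_n^*)^p-\Tr M^p\le p\,\big(\psi(x_n/R)+C\chi_n\big)\ip{v_n}{M^{p-1}v_n}+Cpz_3^p .$$
\end{lemma}

\begin{proof}
Let $I$ be the component of $n$ in $[n]$, let $J=I\setminus\{n\}$, and let $B$ be as in
(\ref{cluster}) with $k=n$. Consider the $I\times I$ matrices of power series
$$\mathcal K(w)_{ij}=w\ip{v_i}{(1-wB)^{-1}v_j},\qquad
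\widetilde{\mathcal K}(w)_{ij}=\int g(w)(y_I,\xi)\,e^{\mathrm i(x_i-x_j)\cdot\xi}d\sigma .$$
Since $M=B+\sum_{j\in J}v_jv_j^*$, the moments $a_j=\ip{v_n}{M^jv_n}$ have the generating function
$$a=\mathcal K_{nn}+\mathcal K_{nJ}(1-\mathcal K_{JJ})^{-1}\mathcal K_{Jn}.$$
Define $\tilde a(w)=\sum_j\tilde a_jw^{j+1}$ from $\widetilde{\mathcal K}$ by the same formula. By
(\ref{cluster}) and (\ref{reg}),
\begin{equation}\label{close}
|a_j-\tilde a_j|\le R^{-\eta/8+o(1)}\qquad(j\le L).
\end{equation}

For $|w|\le1/z_1$, the Cauchy--Schwarz inequality and (\ref{dom}) give
$\|\widetilde{\mathcal K}(w)\|\le\|K_z(I)\|/\theta\le1/\theta$. Hence $|\tilde a(w)|\le1/(\theta-1)$ in
this disc, and $|\tilde a_j|\le Cz_1^j$. It follows from (\ref{close}) that the quantities of Lemma
\ref{step} satisfy
$$h\le a_Lz_2^{-L}\le C\theta^{-L}=o(1/p),$$
$$\alpha\le\sum_{j\le L}a_jz_3^{-j-1}+\sum_{j>L}z_2^jz_3^{-j-1}=\tilde a(1/z_3)+o(1).$$
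The error terms are uniform in $n$ and on $\mathcal G_n$.

If $\chi_n=0$, then $I=\{n\}$ and $\tilde a(1/z_3)\le m_z(x_n/R)$. By (\ref{psi}),
$(1-\alpha-ph)^{-1}\le\psi(x_n/R)$ for large $R$. In general, the Schur complement formula at $w=1/z_3$
gives
$$\frac1{1-\tilde a}=\big[(1-\widetilde{\mathcal K})^{-1}\big]_{nn}\in\Big[1,\frac1{1-1/\theta}\Big].$$
So $\tilde a(1/z_3)\le1/\theta$ and $(1-\alpha-ph)^{-1}\le C$. Lemma \ref{step} now gives the result in
both cases.
\end{proof}

\subsection{Summing the insertions}
Put $M_n=A_n+s_nP$, so that $M_0=P$ and $M_N\ge A$. With $M$ as in Lemma \ref{cost}, we have
$M_n=M+v_nv_n^*$ and $M_{n-1}=M+P/\nu$. Let $\E_n$ denote integration over $x_n$. Then
$$\E_n[\psi(x_n/R)\,v_nv_n^*]=P/\nu .$$
Let $U_u$ be the unitary operator of multiplication by $v_u$, so that $U_uv_x=v_{x+u}$. On
$\mathcal G_{n-1}$,
$$\E_n[\chi_nv_nv_n^*]\le\frac{\sup\rho}{R^d}\int_{|u|\le r}U_uA_{n-1}U_u^*\,du
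\le\frac{CR^{-3/4}\log^2R}\nu=o\Big(\frac1{p\nu}\Big).$$
By the convexity of $M\mapsto\Tr M^p$,
$$\Tr M^p+\frac p\nu\Tr(M^{p-1}P)\le\Tr M_{n-1}^p .$$
Also $\Tr M^{p-1}\le\Tr M^p+\Tr M\le\Tr M_{n-1}^p+C\nu$. Lemma \ref{cost} therefore yields
$$\E_n\big[\mathbf 1_{\mathcal G_n}\Tr M_n^p\big]\le
\Big(1+\frac1\nu\Big)\mathbf 1_{\mathcal G_{n-1}}\Tr M_{n-1}^p+Cpz_3^p .$$
By (\ref{dom}), $\Tr P^p\le\|P\|^{p-1}\Tr P\le C\nu z_3^p$. After $N$ steps we obtain
$$\E\big[\mathbf 1_{\mathcal G_N}\Tr A^p\big]\le C\nu pz_3^p .$$
Hence $\P(\mathcal G_N,\ \|A\|>z_4)\le C\nu p\theta^{-p}$, which is negligible. Together with Lemma
\ref{omega}, this proves Proposition \ref{upper}. \qed

\section{The limit law}

\subsection{Sets of $d$ points}
For $z>\lambda_*$ let $\mathcal N_z$ be the number of linked sets $I$ with $|I|\le d$ and
$\|K_z(I)\|>1$.

\begin{lemma}\label{poisson}
The function $\Lambda$ is finite and continuous on $(\lambda_*,\infty)$, and $\mathcal N_z$ converges in
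distribution to a Poisson variable with mean $\Lambda(z)$.
\end{lemma}

\begin{proof}
The matrix $K_z(y;u_1,\dots,u_k)$ is positive semidefinite, with trace $km_z(y)$. So for $k<d$ and
$y\in Y$ its norm is at most $(d-1)\sup_Ym_z<1$.

The functions $g_z(y,\cdot)$ are uniformly bounded and continuous in $y$. They tend to $1/z$ in
$\sigma$-measure as $|y|\to\infty$, because the Gauss map of $\Sigma$ is a local diffeomorphism. Thus they
form a relatively compact subset of $L^1(\sigma)$. By Lemma \ref{T}(c) and approximation,
$\int g_z(y,\xi)e^{\mathrm iu\cdot\xi}d\sigma\to0$ as $|u|\to\infty$, uniformly in $y$. A set of $d$
points of diameter greater than $D$ splits into two non-empty parts at distance at least $D/d$. Hence
there is a constant $D$ such that $\|K_z\|\le1$ for all such sets. This proves that
$\Lambda(z)<\infty$. It also shows that $\mathcal N_z$ counts only sets of $d$ points of diameter at most
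$D$, which are always linked for large $R$.

A given set of $d$ indices is counted with probability
$$R^{-d(d-1)}\iint\mathbf 1_{\|K_z(y;0,u_2,\dots,u_d)\|>1}\;\rho(y)\prod_{j=2}^d\rho(y+u_j/R)\,du\,dy .$$
So $\E\mathcal N_z\to\Lambda(z)$. Disjoint sets are counted independently. Overlapping sets form a set
of $j>d$ points of bounded diameter, and the expected number of these is $O(R^{d-j})$. Therefore the
$k$-th factorial moment of $\mathcal N_z$ tends to $\Lambda(z)^k$, which gives the Poisson limit.

For fixed $z$ and $y\in Y$, the function $\det(1-K_z(y;0,u_2,\dots,u_d))$ is real analytic in $u$. It
tends to $(1-m_z(y))^d\ne0$ when the points move apart. So $\|K_z\|=1$ only on a null set. Since
$\|K_z\|$ is continuous and decreasing in $z$, the continuity of $\Lambda$ follows by dominated
convergence.
\end{proof}

By Proposition \ref{upper} and Lemma \ref{poisson},
\begin{equation}\label{liminf}
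\liminf\P(\lm\le z')\ge e^{-\Lambda(z)}\qquad(z'>z>\lambda_*).
\end{equation}

\subsection{The lower bound}
We now take $\psi=0$, and we compute all coefficients with $(s,t)=(0,1)$. Suppose that $\Omega_N$ holds
and that $\lm<z$. Let $I$ be a component of $[N]$, and let $V$ be the operator with columns
$(v_i)_{i\in I}$. Then $\|B+VV^*\|<z$, and hence
$$\sum_{\ell\ge0}z^{-\ell-1}V^*B^\ell V=V^*(z-B)^{-1}V\le1 .$$
All terms are positive semidefinite. By (\ref{cluster}), for every fixed $k$,
\begin{equation}\label{low}
\Big\|\Big(\int\sum_{\ell\le k}z^{-\ell-1}g^{(\ell)}(y_I,\xi)\,
e^{\mathrm i(x_i-x_j)\cdot\xi}d\sigma\Big)_{i,j\in I}\Big\|\le1+o(1).
\end{equation}
Passing to principal submatrices, we see that (\ref{low}) holds for every linked set $I$.

\begin{lemma}\label{below}
If $z<\lambda_*$, then $\P(\lm<z)\to0$.
\end{lemma}

\begin{proof}
Suppose that $\P(\lm<z)$ does not tend to $0$. We show that $\lambda_*\le z$. Fix $y\in Y$ and
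$\varepsilon>0$, and count the sets of $d-1$ points of diameter at most $\varepsilon$ lying within
distance $\varepsilon R$ of $Ry$. Their number has mean of order $R$ and variance $O(R)$. So such a set
exists with probability tending to $1$. Apply (\ref{low}) to it, and then let $\varepsilon\to0$ and
$k\to\infty$. We obtain
\begin{equation}\label{sum}
(d-1)\sum_{\ell\ge0}m^{(\ell)}(y)\,z^{-\ell-1}\le1,\qquad y\in Y.
\end{equation}

Put $H=\sum_\ell z^{-\ell}\X[\rho c^{(\ell)}]$, with values in $[0,\infty]$. By (\ref{series}), the sum
in (\ref{sum}) equals $\int\sum_{j\ge0}z^{-j-1}H^j\,d\sigma$. Hence $H(y,\cdot)<z$ $\sigma$-almost
everywhere, for each $y\in Y$. The function $H$ is lower semicontinuous and vanishes where $\kappa$
does, so $H\le z$ on $Y\times\Sigma$. It is also constant along each line $y+\R\mathbf n(\xi)$, and it
vanishes on lines which miss $Y$. So $H\le z$ everywhere.

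Let $\theta>1$ and $m=\sum_\ell m^{(\ell)}(\theta z)^{-\ell-1}$. Then $(d-1)m\le1/\theta$ on $Y$, and
$\X[\rho/(1-m)]\le H\le z$. By (\ref{series}), the pair $(\theta z,m)$ satisfies (\ref{dyson}) with
equality. It is therefore admissible, and $\lambda_*\le\theta z$.
\end{proof}

Now let $z'>z>\lambda_*$. The series in (\ref{low}) converges uniformly to $g_z$, and
$\|K_{z'}\|\le(z/z')\|K_z\|$ by (\ref{scale}). So for large $R$ we have $\mathcal N_{z'}=0$ on
$\Omega_N\cap\{\lm<z\}$. Thus
\begin{equation}\label{limsup}
\limsup\P(\lm<z)\le e^{-\Lambda(z')} .
\end{equation}
By (\ref{const}), $\Lambda$ vanishes for large $z$. Theorem \ref{main} for Schwartz densities follows
from (\ref{liminf}), (\ref{limsup}), Lemma \ref{below} and the continuity of $\Lambda$.

\subsection{Uniform clouds}
Let $\rho$ be uniform on a bounded open convex set $Y$. We may assume that $0\in Y$. The statements
(\ref{comp})--(\ref{const}) and the series for $g_z$ did not use smoothness, and the coefficients
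$m^{(\ell)}$ are still continuous on $Y$.

The quantities $\lambda_*$ and $\Lambda$ depend only on the function $f=b\rho$, and they increase with
$f$. A change of variables shows that they are the same for $f(\cdot/\theta)$ as for $\theta f$. By
(\ref{scale}), for $\theta\ge1$,
$$\lambda_*(\theta f)\le\theta\lambda_*(f),\qquad\Lambda_{\theta f}(\theta z)\le\theta^d\Lambda_f(z).$$
Given $\theta>1$, choose smooth functions $f_\pm$ with
$$\theta^{-1}f(\theta\,\cdot)\le f_-\le\theta^{-1}f,\qquad\theta f\le f_+\le\theta f(\cdot/\theta).$$
Then $\lambda_*(f_\pm)\in[\theta^{-2}\lambda_*,\theta^2\lambda_*]$, and for $z>\theta^2\lambda_*$,
$$\theta^{-2d}\Lambda(\theta^2z)\le\Lambda_{f_-}(z)\le\Lambda(z)\le\Lambda_{f_+}(z)\le\theta^{2d}\Lambda(\theta^{-2}z).$$
In particular $\Lambda$ is finite on $(\lambda_*,\infty)$. Its continuity follows as in Lemma
\ref{poisson}.

Keep each point $x$ of the sample for $f_+$ with probability $\theta f(x/R)/f_+(x/R)$. Except with
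probability $e^{-cN}$, at least $N$ points are kept, and the first $N$ of them form a sample for $f$.
In the same way the sample for $f$ contains one for $f_-$. Since $\lm$ increases when points are added,
Theorem \ref{main} follows by letting $\theta\to1$. \qed

\subsection{Proof of Corollary \ref{cor}}
(a) For an admissible pair we have $z>\tau$ and $m\ge1/z$. Hence $\lambda_*\ge\max(\tau,d-1)$. By
(\ref{const}) with $k=d-1$ and $k=d$, the number $z=\tau+2\sqrt\tau+d$ satisfies $z>\lambda_*$ and
$dm_z<1$. So $\Lambda(z)=0$.

(b) For $d$ points we have $\|K_z\|\le dm_z(y)$, with equality when the points coincide. Thus, for
$z>\lambda_*$, we have $\Lambda(z)>0$ if and only if $d\sup_Ym_z>1$. If $d\sup_Ym_z\le1$ for all
$z>\lambda_+$, it follows that $\zeta=\lambda_*$. Otherwise, by continuity and (\ref{scale}), there is
$z>\lambda_*$ with $1/d<\sup_Ym_z<1/(d-1)$. For this $z$ we have $0<\P(\zeta\le z)<1$.

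(c) By (\ref{const}), $\lambda_+\le(1+\sqrt\tau)^2$. If this is less than $d$, then $dm_z\ge d/z>1$ for
$z$ close to $\lambda_+$, and (b) applies.

In the radial case, every iterate of (\ref{dyson}) is radial and non-increasing. So $g_z$ is a
non-increasing function of the distance from the line to the origin, and $\sup g_z=m_z(0)$. Suppose
that $\zeta$ is constant. Then $g_z\le1/d$ for all $z>\lambda_+$. Replace $(z,m_z)$ by
$(z-c\varepsilon,m_z+\varepsilon)$. The denominator in (\ref{dyson}) was at least $d$, and it decreases
by at most $c\varepsilon+\tau\varepsilon(1-1/d-\varepsilon)^{-2}$. Hence the left side of (\ref{dyson})
increases by at most
$$\varepsilon\Big(\frac\tau{(d-1)^2}+\frac c{d^2}+O(\varepsilon)\Big).$$
If $\tau<(d-1)^2$, the new pair is admissible for some $c,\varepsilon>0$ independent of $z$. Letting
$z\downarrow\lambda_+$ contradicts the definition of $\lambda_+$. \qed

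\section{Greater densities}
In this section we prove Theorem \ref{all}. Let $\rho$ be a Schwartz function, and suppose first that
$N=\lfloor bR^{d-1}\rfloor$ with $b$ fixed. For $z=\tau+2\sqrt\tau+d$ we have $\|K_z(I)\|\le1$ whenever
$|I|\le d$. Proposition \ref{upper} then gives $\P(\lm>z')=O(R^{-1/2})$ for every $z'>z$. By Lemma
\ref{crude}, $\E\lm^2\le C\log^2R$. Hence
\begin{equation}\label{fixed}
\limsup\E\lm\le\tau+2\sqrt\tau+d .
\end{equation}

In general we may assume, by passing to a subsequence, that $b_R=N/R^{d-1}$ converges in $[0,\infty]$.
If the limit is finite, we use (\ref{fixed}) for a slightly larger $b$ and the monotonicity of $\lm$ in
$N$. If $b_R\to\infty$, we fix $b$ and split the sample into $(1+o(1))b_R/b$ groups of at most
$\lfloor bR^{d-1}\rfloor$ points. The triangle inequality and (\ref{fixed}) give
$$\limsup\frac{\E\lm}{\tau_R}\le\frac{\tau+2\sqrt\tau+d}\tau ,$$
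and the right side tends to $1$ as $b\to\infty$.

For the lower bound, let $\varphi$ be a unit eigenvector of $T_\rho$ for its largest eigenvalue. Then
$\lm\ge\sum_i|\ip{v_i}\varphi|^2$. This is a sum of independent variables in $[0,1]$, with mean
$(1+o(1))\tau_R$ by Lemma \ref{T}(a). So $\lm\ge(1-o(1))\tau_R$ with probability tending to $1$.
Together with the bound on the mean, this gives $\lm/\tau_R\to1$ in probability.

For uniform clouds we use the coupling of Subsection 4.3. It changes $\tau_R$ by a factor between
$\theta^{-2}$ and $\theta^2$. It fails with probability $O(e^{-cN})$, while $\lm\le N$ always.
Letting $\theta\to1$ completes the proof. \qed

\section{Appendix. The proof of Lemma \ref{T}}
With $\hat f(k)=\int f(y)e^{-\mathrm iy\cdot k}dy$, we have
$$T_f\varphi(\xi)=bR^{d-1}\int\hat f\big(R(\xi-\xi')\big)\varphi(\xi')\,d\sigma(\xi').$$
Schur's test gives $\|T_f\|\le C\|f\|_*$. We shall use the Fourier slice formula
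\begin{equation}\label{slice}
\int_{\mathbf n^\perp}\hat f(k)e^{\mathrm iy\cdot k}\,dk=(2\pi)^{d-1}\int_{y+\R\mathbf n}f .
\end{equation}

We start with (b). Put $\Phi(k)=\hat f(k)e^{\mathrm iy\cdot k}$. Then
$$\frac{T_f(gv_x)(\xi)}{v_x(\xi)}=bR^{d-1}\int\Phi\big(R(\xi-\xi')\big)g(\xi')\,d\sigma(\xi').$$
The complement of a neighbourhood of $\xi$ of fixed size contributes $O(\|f\|_*\|g\|_\infty R^{-3})$.
In the neighbourhood we use $k\in\mathbf n(\xi)^\perp$ as a coordinate, with
$$R(\xi-\xi')=k+O(|k|^2/R)\,\mathbf n(\xi),\qquad
R^{d-1}g\,d\sigma=\big(g(\xi)\kappa(\xi)+O(\|g\|_{C^1}|k|/R)\big)dk .$$
We have $|\nabla\Phi(k)|\le\|f\|_*(1+|y|)(1+|k|)^{-d-2}$, and a shift along $\mathbf n(\xi)$ does not
decrease $|k|$. So the two error terms, and the extension of the integral to all of
$\mathbf n(\xi)^\perp$, cost at most $C\|f\|_*\|g\|_{C^1}(1+|y|)/R$. By (\ref{slice}), the main term is
$g(\xi)\X f(y,\xi)$.

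For (a), apply (b) with $g$ concentrated near one point. This gives $\liminf\|T_f\|\ge\sup|\X f|$.
For the converse, take a smooth partition of unity $\sum_j\phi_j^2=1$ on $\Sigma$, with $\phi_j$
supported in a cap of diameter $\delta$ around a point $\xi_j$. The kernel of
$T_f-\sum_j\phi_jT_f\phi_j$ is that of $T_f$ multiplied by
$\frac12\sum_j(\phi_j(\xi)-\phi_j(\xi'))^2$. By Schur's test, this operator has norm $O_\delta(R^{-2})$.
Also $\|\sum_j\phi_jT_f\phi_j\|$ is at most the largest norm of the restriction of $T_f$ to a cap.

On $L^2$ of the surface measure, $T_f$ has the kernel
$\sqrt{\kappa(\xi)}\,bR^{d-1}\hat f(R(\xi-\xi'))\sqrt{\kappa(\xi')}$. On the $j$-th cap we have
$\kappa\le\kappa(\xi_j)+O(\delta)$. If $\pi$ is the projection onto $\mathbf n(\xi_j)^\perp$, then
$$\xi-\xi'=\pi(\xi-\xi')+O\big(\delta|\pi(\xi-\xi')|\big)\,\mathbf n(\xi_j)$$
on this cap, and the Jacobian of $\pi$ is $1+O(\delta)$. By Schur's test again, the middle factor of
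the kernel differs by $O(\delta)$ in operator norm from a restriction of the convolution with
$bR^{d-1}\hat f(R\,\cdot)$ on $\mathbf n(\xi_j)^\perp$. By (\ref{slice}), this convolution has norm
$(2\pi)^{d-1}b\sup_y|\int_{y+\R\mathbf n(\xi_j)}f|$. Hence
$\limsup\|T_f\|\le\sup|\X f|+O(\delta)$, and $\delta$ is arbitrary.

Finally, let $e$ be a unit vector. By the curvature assumption, at every point of $\Sigma$ some
derivative of order one or two of the phase $e\cdot\xi$ is bounded away from zero, uniformly in $e$.
Van der Corput's lemma \cite[Ch.~VIII, \S2.2]{St} states that if a derivative of order $k$ of a smooth
phase $\phi$ is bounded away from zero on the compact support of $h$, then
$|\int e^{\mathrm i\lambda\phi}h|\le C\lambda^{-1/k}(\|h\|_\infty+\|\nabla h\|_1)$. With a partition of
unity, this gives (c). \qed

\begin{thebibliography}{99}

\bibitem{AGK} E. Akkermans, A. Gero and R. Kaiser,
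{\em Photon localization and Dicke superradiance in atomic gases.}
Phys. Rev. Lett. \textbf{101} (2008), 103602.

\bibitem{ACFV} G. Angelone, F. D. Cunden, P. Facchi and V. Viggiano,
{\em Sinc Euclidean random matrices and superradiant multiplets in dense atomic clouds.}
arXiv:2612.02936 (2026).

\bibitem{BSS} J. Batson, D. Spielman and N. Srivastava,
{\em Twice-Ramanujan sparsifiers.}
SIAM J. Comput. \textbf{41} (2012), 1704--1721.

\bibitem{BGN} F. Benaych-Georges and R. R. Nadakuditi,
{\em The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices.}
Adv. Math. \textbf{227} (2011), 494--521.

\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi and P. Massart,
{\em Moment inequalities for functions of independent random variables.}
Ann. Probab. \textbf{33} (2005), 514--560.

\bibitem{CT} D. Chafa\"{\i} and K. Tikhomirov,
{\em On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence.}
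Probab. Theory Related Fields \textbf{170} (2018), 847--889.

\bibitem{MPZ} M. M\'ezard, G. Parisi and A. Zee,
{\em Spectra of Euclidean random matrices.}
Nucl. Phys. B \textbf{559} (1999), 689--701.

\bibitem{Mul} S. Mulherkar,
{\em Random constructions for sharp estimates of Mizohata--Takeuchi type.}
arXiv:2506.05624 (2025).

\bibitem{Rud} M. Rudelson,
{\em Random vectors in the isotropic position.}
J. Funct. Anal. \textbf{164} (1999), 60--72.

\bibitem{Rus} C. C. Rusconi, E. Sierra, W.-K. Mok, A. Poddar, S. B. J\"ager and A. Asenjo-Garcia,
{\em Optical depth dictates universal bounds on many-body decay in atomic ensembles.}
arXiv:2604.24680 (2026).

\bibitem{SG} S. E. Skipetrov and A. Goetschy,
{\em Eigenvalue distributions of large Euclidean random matrices for waves in random media.}
J. Phys. A \textbf{44} (2011), 065102.

\bibitem{SV} N. Srivastava and R. Vershynin,
{\em Covariance estimation for distributions with $2+\varepsilon$ moments.}
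Ann. Probab. \textbf{41} (2013), 3081--3111.

\bibitem{St} E. M. Stein,
{\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals.}
Princeton University Press, 1993.

\bibitem{SCS} A. A. Svidzinsky, J.-T. Chang and M. O. Scully,
{\em Cooperative spontaneous emission of $N$ atoms: many-body eigenstates, the effect of virtual Lamb
shift processes, and analogy with radiation of $N$ classical oscillators.}
Phys. Rev. A \textbf{81} (2010), 053821.

\bibitem{Tr} J. A. Tropp,
{\em User-friendly tail bounds for sums of random matrices.}
Found. Comput. Math. \textbf{12} (2012), 389--434.

\bibitem{V1} V. Viggiano, R. Bachelard, F. D. Cunden, P. Facchi, R. Kaiser, S. Pascazio and F. V. Pepe,
{\em Cooperative photon emission rates in random atomic clouds.}
arXiv:2306.06055 (2023).

\bibitem{V2} V. Viggiano, R. Bachelard, F. D. Cunden, P. Facchi, R. Kaiser, S. Pascazio, F. V. Pepe and
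A. Scardicchio,
{\em Condensation of vanishing photon emission rates in random atomic clouds.}
arXiv:2407.11858 (2024).

\bibitem{WLZ} R. Wang, L. C. Lau and H. Zhou,
{\em Derandomizing matrix concentration inequalities from free probability.}
arXiv:2601.08111 (2026).

\bibitem{YBK} Y. Q. Yin, Z. D. Bai and P. R. Krishnaiah,
{\em On the limit of the largest eigenvalue of the large dimensional sample covariance matrix.}
Probab. Theory Related Fields \textbf{78} (1988), 509--521.

\end{thebibliography}
\end{document}
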